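\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\Mr}{\mathcal{M}_{\rm red}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Components of moduli spaces of $p$-divisible groups]{Components of moduli spaces of $p$-divisible groups, without purity}
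\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Viehmann's theorem on the irreducible components and the dimension of Rapoport--Zink spaces of $p$-divisible groups. It rests on a count of integral points below the Newton polygon and on Krull's principal ideal theorem, and does not use purity of the Newton stratification. Oort's theorem on deformations to $a$-number at most one, which was an input to the original proof, becomes a consequence.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p$, with Witt ring $W$ and Frobenius $\sigma$, and put $L=W[1/p]$. Let $\X$ be a $p$-divisible group of height $h$ over $k$ and $(N,F)$ its covariant isocrystal, and put $V=pF^{-1}$. Rapoport and Zink \cite[Thm.~2.16]{RZ} constructed a formal scheme $\mathcal M$ which parametrises $p$-divisible groups together with a quasi-isogeny from $\X$ modulo $p$. Its reduced subscheme $\Mr$ is locally of finite type over $k$. The $k$-points of $\Mr$ are the Dieudonn\'e lattices in $N$, that is, the $W$-lattices stable under $F$ and $V$. The group $J={\rm Aut}(N,F)$ acts on $\Mr$.

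The connected and the irreducible components of $\Mr$ were determined by Viehmann \cite{V}, after de Jong and Oort \cite{dJO} had treated the case of simple $N$. We keep her lettering of the results. Write $\X=\X_{\rm m}\times\X_{\rm bi}\times\X_{\rm et}$ with multiplicative, bi-infinitesimal and \'etale factors. Let $h_{\rm m}$ and $h_{\rm et}$ be the heights of the outer two, and put
\[
\Sigma=GL_{h_{\rm m}}(\mathbb Q_p)/GL_{h_{\rm m}}(\mathbb Z_p)\times GL_{h_{\rm et}}(\mathbb Q_p)/GL_{h_{\rm et}}(\mathbb Z_p).
\]

\begin{theoA}
If $\X_{\rm bi}\neq0$, then $\pi_0(\Mr)\cong\Sigma\times\mathbb Z$, and any two closed points of a connected component are joined by a chain of rational curves.
\end{theoA}

Let $N_1,\dots,N_l$ be the summands in a decomposition of $N$ into simple isocrystals. Write their slopes as $m_j/(m_j+n_j)$ with $m_j,n_j$ coprime, and number them so that the slopes do not decrease. Each $N_j$ contains a lattice generated by vectors $e_0,e_1,\dots$ with $Fe_i=e_{i+m_j}$ and $Ve_i=e_{i+n_j}$. The direct sum $M_0$ of these lattices is the Dieudonn\'e module of a minimal $p$-divisible group \cite{O3}. The main theorem is the following.

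\begin{theoB}
\begin{enumerate}
\item The set of irreducible components of $\Mr$ is isomorphic, as a $J$-set, to $J/(J\cap\Stab(M_0))$.
\item Every irreducible component has dimension
\begin{equation}\label{delta}
\delta=\sum_j\frac{(m_j-1)(n_j-1)}2+\sum_{j<j'}m_jn_{j'}.
\end{equation}
\end{enumerate}
\end{theoB}

Our purpose is to give a simpler proof of Theorem B. Theorem A is included because Viehmann's argument for it takes only a few lines in our setting. Her further results on cohomology and smoothness are not treated here.

The proof of Theorem B in \cite{V} has two parts. One describes the open set $\cS$ of lattices generated by a single vector, using normal forms, an induction on $l$ and explicit displays. The other says that $\cS$ is dense. It is deduced from Oort's deformation theorem \cite[Prop.~2.8]{O1} and a theorem of Oort and Zink \cite[Cor.~3.2]{OZ}. Oort's theorem in turn depends on the purity theorem and the combinatorics of semimodules in \cite{dJO}. Recent work such as \cite{PSV} still obtains the density in this way. For general affine Deligne--Lusztig varieties, the orbits of top-dimensional components are classified in \cite{Nie,ZZ}. To exclude smaller components one again uses purity, combined with a product structure on Newton strata of the kind introduced in \cite{O2}; see \cite{HV}, \cite[\S3]{HaV} and \cite{T}. We know of no earlier proof for arbitrary $N$ which avoids purity.

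We prove both parts directly, working only with lattices in $N$. The first reduces to Pick's formula. For the second we show, by counting $\delta$ equations on a vector and a covector, that certain lattices, which we call curvilinear, lie on subvarieties of dimension at least $\delta$. A dimension count for inclusions of colength one then shows that the closure of $\cS$ is stable under passage to sublattices. Apart from basic dimension theory and the classification of isocrystals, the only inputs are two standard properties of $\Mr$ stated in Section~\ref{families}.

Several ideas are borrowed. The use of $\cS$ and of the smallest minimal lattice containing a given one is Viehmann's, as is the colength formula in Proposition~\ref{length}(ii); see \cite[Thm.~4.11]{V}. Cyclic and minimal lattices are also compared in \cite{LNV}, and for isoclinic $N$ our computation of graded pieces appears in \cite[\S3]{PSV}. For several slopes we use a Newton filtration in the manner of \cite{K}. The technique of elementary modifications comes from the work of Ellingsrud and Str\o mme \cite{ES} and Ellingsrud and Lehn \cite{EL} on punctual Hilbert and Quot schemes. Finally, the conductor and the curvilinear lattices are suggested by the analogy with compactified Jacobians of plane curves \cite{AIK,R}. There one can move points along the curve. Proposition~\ref{lower} is our substitute for this.

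\tableofcontents

\section{Review of methods}

Until Section~\ref{general} we assume that $\X$ is nonzero and bi-infinitesimal, so that all $m_j$ and $n_j$ are positive. Put $m=\sum m_j$ and $n=\sum n_j$. \emph{Lattice} will mean Dieudonn\'e lattice, and $\ell$ denotes length over $W$.

\subsection{Dieudonn\'e lattices}
Let $\D=W[F,V]$ be the Dieudonn\'e ring and $\fm=F\D+V\D$. Note that $p=FV\in\fm^2$. As $F$ and $V$ are topologically nilpotent, Nakayama's lemma holds for $\fm$. In particular, any inclusion of lattices can be refined to a chain of lattices with steps of length one, and $\fm$ kills each step.

Put $a(M)=\dim_kM/\fm M$. A lattice is \emph{cyclic} if it is of the form $\D v$, or equivalently if $a(M)=1$. For an element $x$ of a quotient of two lattices, the $k$-vector space $\fm^ix/\fm^{i+1}x$ is spanned by the $F^rV^sx$ with $r+s=i$. Hence
\begin{equation}\label{count}
\ell(\D x)\le\#\{(r,s)\mid r,s\ge0,\ F^rV^sx\ne0\}.
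\end{equation}

Let $N^\vee={\rm Hom}_L(N,L)$, with $\langle x,Fy\rangle=\sigma\langle Vx,y\rangle$ and $\langle x,Vy\rangle=\sigma^{-1}\langle Fx,y\rangle$. The dual $M^\vee$ of a lattice is a lattice, and
\begin{equation}\label{adual}
a(M^\vee)=a(M).
\end{equation}
Indeed, the dual of $\fm M^\vee$ is $F^{-1}M\cap V^{-1}M$. So $a(M^\vee)$ is the dimension of the kernel of $F$ on $V^{-1}M/M\cong M/VM$, while $a(M)$ is that of the cokernel.

\subsection{Families of lattices}\label{families}
We identify varieties with their sets of closed points. Since only the Zariski topology matters, we admit $p$-power roots of regular functions as regular functions. This does not affect dimensions, Krull's theorem or the theorem on dimensions of fibres. We use two standard facts.
\begin{itemize}
\item[(F1)] For lattices $C\subseteq P$, the set $\{M\mid C\subseteq M\subseteq P\}$ is closed in $\Mr$ and projective. (It parametrises the subgroup schemes of a finite group scheme; see \cite[2.9 and 2.22]{RZ}.)
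\item[(F2)] $\Mr$ is covered by affine open sets $U$ with the following property. If $R$ is the perfect ring of regular functions on $U$, then $N\otimes_WW(R)$ has a basis over $W(R)[1/p]$ which specialises at each $M\in U$ to a $W$-basis of $M$. (Evaluate the Dieudonn\'e crystal \cite{BBM} of the universal group on $W(R)$.)
\end{itemize}

An element of $W(R)[1/p]$ has a Teichm\"uller expansion $\sum[f_i]p^i$ with $f_i\in R$, so a lower bound on its valuation is a closed condition. Thus (F2) has the following consequences, which hold equally for the duals $M^\vee$. Each $U$ is contained in a set as in (F1). The volume
\[
\vol(M)=\ell\big(M_0/(M\cap M_0)\big)-\ell\big(M/(M\cap M_0)\big)
\]
is locally constant. The conditions $v\in M$ and $M'\subseteq M$ are closed. The spaces $M/VM$ form a vector bundle of rank $n$. The function $a$ is upper semicontinuous, and the $M/\fm M$ form a vector bundle on every subvariety on which $a$ is constant. Finally, in a family of pairs $v\in M$,
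\begin{equation}\label{semicont}
\ell(M/\D v)\in\mathbb N\cup\{\infty\}\quad\text{is upper semicontinuous,}
\end{equation}
because it is the least valuation of an $h\times h$ minor of the vectors $F^rV^sv$ in a basis of $M$.

For lattices $C\subseteq P$, the Teichm\"uller expansions in an adapted basis make $P/C$ an affine space of dimension $\ell(P/C)$. A submodule $M/C$ is a closed irreducible subset of dimension $\ell(M/C)$.

\subsection{Elementary modifications}
Let $\cH\subset\Mr\times\Mr$ be the closed set of pairs $(M,M')$ with $M\supset M'$ and $\ell(M/M')=1$, and let $p_1,p_2$ be its projections. For an irreducible closed set $Z\subseteq\Mr$, let $a(Z)$ be the minimum of $a$ on $Z$ and $Z^\circ$ the dense open subset where it is attained. Put
\[
e(Z)=\dim Z+a(Z)-1.
\]

\begin{lemma}\label{hecke}
Let $Z\subseteq\Mr$ be closed and irreducible, and let $i\in\{1,2\}$.
\begin{enumerate}
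\item Up to universal homeomorphism, $p_i^{-1}(Z^\circ)$ is a $\mathbb P^{a(Z)-1}$-bundle over $Z^\circ$. In particular it is irreducible of dimension $e(Z)$.
\item Let $T\subseteq\cH$ be locally closed and irreducible with $\overline{p_i(T)}=Z$. Then $\dim T\le e(Z)$. If equality holds, $T$ and $p_i^{-1}(Z^\circ)$ have the same closure.
\item Every irreducible component of $p_1^{-1}(Z)$ has dimension at least $\dim Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sublattices of colength one in $M$ correspond to the $F$-stable hyperplanes of $M/VM$, and also to the hyperplanes of $M/\fm M$. So $\cH$ is in bijection with a closed subset of the bundle of hyperplanes of $M/VM$. The graph of this bijection is closed, and both sides are proper over $\Mr$, by (F1) in the case of $\cH$. Hence the projections from the graph to the two sides are universal homeomorphisms. This gives (i) for $p_1$. For $p_2$, apply the same argument to the dual lattices and use \eqref{adual}. Part (ii) follows, as a dense open subset of $T$ lies in $p_i^{-1}(Z^\circ)$.

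A hyperplane $\ker\phi$ with basis $x_1,\dots,x_{n-1}$ is $F$-stable if and only if all $\phi(Fx_j)$ vanish. Thus $p_1^{-1}(Z)$ is locally defined by $n-1$ equations in a $\mathbb P^{n-1}$-bundle over $Z$, and Krull's theorem gives (iii).
\end{proof}

\section{Connected components}

The following is Theorem A for bi-infinitesimal $\X$. The exchange argument is that of \cite[\S3]{V}.

\begin{proposition}
The locally constant map $\vol:\Mr\to\mathbb Z$ is surjective, and two lattices of equal volume are joined by a chain of rational curves.
\end{proposition}

\begin{proof}
Every lattice has a sublattice and an overlattice of colength one, which gives surjectivity. Let $M\ne M'$ have equal volume. Choose lattices
\[
M\cap M'\subseteq M_1\subset M,\qquad M\cap M'\subset M_2\subseteq M'
\]
such that $M/M_1$ and $M_2/(M\cap M')$ have length one. Both $M$ and $M''=M_1+M_2$ contain $M_1$ with colength one. By Lemma~\ref{hecke}(i) for $Z=\{M_1\}$, they lie on a curve which is a projective line up to universal homeomorphism, and hence is rational. Since $M''\cap M'\supsetneq M\cap M'$, induction on $\ell(M'/(M\cap M'))$ finishes the proof.
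\end{proof}

\section{Irreducible components}

\subsection{Statement of the theorem}
Let $\cS\subseteq\Mr$ be the open set of cyclic lattices.

\begin{theorem}\label{main}
\begin{enumerate}
\item $\cS$ is a disjoint union of open and closed subsets $\cS_P$, indexed by the lattices $P$ in the $J$-orbit of $M_0$, with $g\cS_P=\cS_{gP}$ for $g\in J$. Each $\cS_P$ is irreducible of dimension $\delta$.
\item $\cS$ is dense in $\Mr$.
\end{enumerate}
\end{theorem}

It follows that $P\mapsto\overline{\cS_P}$ is a $J$-equivariant bijection onto the set of irreducible components of $\Mr$, which proves Theorem B for bi-infinitesimal $\X$. We prove (i) in Section~\ref{cyclic} and (ii) in Section~\ref{density}.

\subsection{Minimal lattices}
Let $N=\bigoplus N_\lambda$ be the slope decomposition. Write $\lambda=m_\lambda/(m_\lambda+n_\lambda)$ in lowest terms, and let $l_\lambda$ be the number of simple summands of $N_\lambda$. The \emph{monomials} $F^rV^s$ with $(r,s)\in\mathbb Z^2$ act on $N$ by commuting semilinear bijections. We identify them with points of $\mathbb Z^2$ and put
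\[
\wt_\lambda(F^rV^s)=rm_\lambda+sn_\lambda.
\]
The monomials of weight $0$ are the powers of $\tau_\lambda=F^{n_\lambda}V^{-m_\lambda}$, which is $\sigma^{m_\lambda+n_\lambda}$-linear. Let $\pi_\lambda$ be a monomial of weight $1$.

A lattice $P$ is \emph{minimal} if $P=\bigoplus P_\lambda$, where $P_\lambda\subset N_\lambda$ is stable under all monomials with $\wt_\lambda\ge0$. For example, $M_0$ is minimal. Put $P_\lambda^i=\pi_\lambda^iP_\lambda$. A monomial of weight $j$ maps $P^i_\lambda$ bijectively onto $P_\lambda^{i+j}$. Since $p$ has weight $m_\lambda+n_\lambda$, each $P_\lambda^i/P_\lambda^{i+1}$ is a $k$-vector space of dimension $l_\lambda$.

Put $\bar P_\lambda=P_\lambda/P^1_\lambda$. As $k$ is algebraically closed, $P_\lambda$ and every $\tau_\lambda$-stable subspace of $\bar P_\lambda$ have bases fixed by $\tau_\lambda$. The stable subspaces therefore correspond to the subspaces of a vector space over a finite field. The preimage of a stable subspace under $P\to\bar P_\lambda$ is again a minimal lattice.

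\begin{lemma}\label{minimal}
\begin{enumerate}
\item Every lattice $M$ is contained in a smallest minimal lattice $P(M)$.
\item The minimal lattices form the $J$-orbit of $M_0$. Only finitely many of them lie between two given lattices.
\item If $P'\subseteq P$ are minimal, then every intermediate volume is attained by a minimal lattice between them.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Intersect the minimal lattices containing $M$. These include $p^{-i}M_0$ for large $i$.

(ii) Let $P$ be minimal. Choose $\tau_\lambda$-fixed vectors $x_1,\dots,x_{l_\lambda}\in P_\lambda$ lifting a basis of $\bar P_\lambda$. The $\pi_\lambda^ix_j$ with $0\le i<m_\lambda+n_\lambda$ form a basis of $P_\lambda$, and on these vectors $F$ and $V$ agree with $\pi_\lambda^{m_\lambda}$ and $\pi_\lambda^{n_\lambda}$. Thus $P\cong M_0$ as Dieudonn\'e modules, that is, $P\in JM_0$. Conversely, $J$ preserves minimality. Finiteness holds because $P_\lambda$ is determined by its $\tau_\lambda$-fixed vectors, which form a $\mathbb Z_p$-lattice in a fixed finite-dimensional $\mathbb Q_p$-vector space.

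(iii) If $P'_\lambda\ne P_\lambda$, the image of $P'_\lambda$ in $\bar P_\lambda$ is a stable subspace, and it is proper because $\pi_\lambda$ is topologically nilpotent on $P_\lambda$. So it lies in a stable hyperplane. The preimage of this hyperplane is a minimal lattice of colength one in $P$ which contains $P'$. Now repeat.
\end{proof}

Call $v\in P$ \emph{primitive} if, for each $\lambda$, its image $\bar v_\lambda\in\bar P_\lambda$ lies in no proper stable subspace. Equivalently, the $\tau_\lambda^j\bar v_\lambda$ with $0\le j<l_\lambda$ form a basis of $\bar P_\lambda$. As there are finitely many stable subspaces, this is a nonempty open condition. A generator of a cyclic lattice $M$ is primitive in $P(M)$, since otherwise $M$ would lie in a smaller minimal lattice.

\subsection{Cyclic lattices}\label{cyclic}
We draw the Newton polygon of $N$ in the $(r,s)$-plane, as the convex path from $(0,m)$ to $(n,0)$ whose edges $E_\lambda$ are given by the vectors $l_\lambda(n_\lambda,-m_\lambda)$ in order of decreasing $\lambda$. The edge $E_\lambda$ lies on the line $\wt_\lambda=d_\lambda$, where
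\[
d_\lambda=\sum_{j=1}^l\min(m_\lambda n_j,\,n_\lambda m_j).
\]
Put $c_\lambda=d_\lambda+1-m_\lambda-n_\lambda$. This is nonnegative, as $d_\lambda\ge m_\lambda n_\lambda$. The \emph{conductor} of a minimal lattice $P$ is the lattice $C(P)=\bigoplus P_\lambda^{c_\lambda}\subseteq P$. Clearly $P'\subseteq P$ implies $C(P')\subseteq C(P)$.

\begin{proposition}\label{length}
Let $P$ be minimal and $C=C(P)$.
\begin{enumerate}
\item We have $\ell(P/C)=2\delta$, and all but $\delta$ of the monomials $F^rV^s$ with $r,s\ge0$ annihilate $P/C$.
\item If $v\in P$ is primitive, then $C\subseteq\D v\subseteq P$, and both inclusions have colength $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $m_jn_{j'}\le m_{j'}n_j$ for $j<j'$,
\[
\ell(P/C)=\sum_\lambda l_\lambda d_\lambda+l-h=\sum_j(m_jn_j+1-m_j-n_j)+2\sum_{j<j'}m_jn_{j'}=2\delta .
\]
Let $\Delta$ be the set of integral points with $r,s\ge1$ on or below the polygon, that is, with $\wt_\lambda\le d_\lambda$ for some $\lambda$. As $pC=\bigoplus P_\lambda^{d_\lambda+1}$, the monomial $F^rV^s$ annihilates $P/C$ if and only if $(r+1,s+1)\notin\Delta$. The region between the polygon and the axes has area $\frac12\sum l_\lambda d_\lambda$, and its boundary contains $h+l$ integral points. The set $\Delta$ consists of the interior integral points and $l-1$ boundary points. By Pick's formula,
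\[
|\Delta|=\Big(\frac12\sum_\lambda l_\lambda d_\lambda-\frac{h+l}2+1\Big)+l-1=\delta .
\]

(ii) Put $M=\D v$. Then $pM$ is spanned over $W$ by the $\gamma v$, where $\gamma$ runs through the monomials with $r,s\ge1$. Order the pairs $(\lambda,i)$ with $i\ge0$ by the value of $i/d_\lambda$, and in case of a tie by $\lambda$. Filter $P$ by the submodules
\[
\sum_{(\mu,j)\ge(\lambda,i)}P_\mu^j .
\]
The graded piece at $(\lambda,i)$ is $P_\lambda^i/P_\lambda^{i+1}$. Define the \emph{order} of $\gamma$ to be the least of the pairs $(\mu,\wt_\mu(\gamma))$. If $\gamma$ has order $(\lambda,i)$, then $\gamma v$ lies in that step of the filtration, and its class in the graded piece is $\gamma\bar v_\lambda$.

Fix $(\lambda,i)$ with $i>0$ and put $t=i/d_\lambda$. The monomials with $r,s\ge1$ of this order lie on the dilated edge $tE_\lambda$, and they include all integral points in its interior. They do not include its lower endpoint, which lies either on the axis $s=0$ or on some $tE_\mu$ with $\mu<\lambda$. So they form a progression $\gamma,\gamma\tau_\lambda,\dots,\gamma\tau_\lambda^{q-1}$. Measured in steps of $\tau_\lambda$, the segment $tE_\lambda$ has length $tl_\lambda$. Hence $q\le l_\lambda$ if $t\le1$, and $q\ge l_\lambda$ if $t>1$. As $v$ is primitive, the classes $\gamma\tau_\lambda^j\bar v_\lambda$ with $0\le j<q$ are linearly independent in the first case and span the graded piece in the second.

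The pieces with $t>1$ are those of $pC$, so $pC\subseteq pM$ by successive approximation. The pieces with $t\le1$ give $\ell(pM/pC)\ge|\Delta|=\delta$. On the other hand $\ell(M/C)\le\delta$ by (i) and \eqref{count}.
\end{proof}

For minimal $P$, consider the projective variety
\[
X_P=\{M\in\Mr\mid C(P)\subseteq M\subseteq P,\ \ell(P/M)=\delta\},
\]
and put $\cS_P=\cS\cap X_P$.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Let $M$ be cyclic. Proposition~\ref{length} gives $M\in X_{P(M)}$. If also $M\in X_P$, then $P(M)\subseteq P$, and comparing colengths gives $P=P(M)$. So $\cS$ is the disjoint union of its closed subsets $\cS_P$, which $J$ permutes as stated. As $M\in X_P$ implies $M\subseteq P\subseteq p^{-\delta}M$, the family $(X_P)$ is locally finite in $\Mr$ by Lemma~\ref{minimal}(ii). Thus the $\cS_P$ are also open.

Let $C=C(P)$, and let $U\subseteq P/pC$ be the open set of primitive classes. It is irreducible of dimension $2\delta+h$. Put
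\[
I=\{(M,v)\in X_P\times U\mid v\in M/pC\}.
\]
The projection $I\to U$ is proper. It is bijective, since by Proposition~\ref{length} the only point of $X_P$ containing a primitive vector $v$ is $\D v$. So $I$ is irreducible of dimension $2\delta+h$. The image of $I$ in $X_P$ is $\cS_P$, and the fibre over $M\in\cS_P$ is a nonempty open subset of $M/pC$, of dimension $\delta+h$. Hence $\cS_P$ is irreducible of dimension $\delta$.
\end{proof}

\subsection{Curvilinear lattices}

\begin{definition}
A lattice $M$ is \emph{curvilinear} if there is a cyclic lattice $B$ with $M\subseteq B$ and $M\not\subseteq\fm^2B$.
\end{definition}

Cyclic lattices are curvilinear, as one can take $B=M$.

\begin{lemma}\label{curv}
Let $M$ be curvilinear, with $B$ as in the definition.
\begin{enumerate}
\item The curvilinear lattices are dense among the sublattices of colength one in $M$.
\item There is a cyclic lattice $A\subseteq M$ such that $M$ is the only lattice of its volume between $A$ and $B$.
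\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $M$ is cyclic, the only such sublattice is $\fm M$, and it is curvilinear because $\fm M\ne\fm^2M$. Otherwise these sublattices form a projective space of positive dimension, and at most one of them is contained in $M\cap\fm^2B\subsetneq M$.

(ii) Let $B=\D z$. Choose $j\ge1$ with $p^jz\in M$, and choose $u\in M\setminus\fm^2B$. By \eqref{semicont}, the vector $v=p^jz+[t]u$ generates a lattice $A\subseteq M$ for general $t\in k^\times$, since it generates a lattice for $t=0$. Moreover $v\notin\fm^2B$.

If $v\notin\fm B$, then $A=B$ and we are done. Otherwise $v\equiv(\xi F+\eta V)z$ modulo $\fm^2B$, where $\xi,\eta\in W$ and one of them, say $\xi$, is a unit. Put $Q=B/A$. Applying the monomials of degree $i-1$ to this congruence shows that $\fm^iQ/\fm^{i+1}Q$ is spanned by $V^iz$. By Nakayama's lemma, a submodule of $\fm^iQ$ which is not contained in $\fm^{i+1}Q$ is therefore equal to $\fm^iQ$. So $Q$ has at most one submodule of each length.
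\end{proof}

The next proposition gives the lower bound on dimensions for which purity is usually needed.

\begin{proposition}\label{lower}
Every curvilinear lattice $M$ lies on an irreducible closed subset of $\Mr$ of dimension at least $\delta$.
\end{proposition}

\begin{proof}
Take $A=\D v\subseteq M\subseteq B$ as in Lemma~\ref{curv}(ii). By \eqref{adual} we can write $B^\vee=\D w$. The lattices $A$ and $B$ have colength $\delta$ in $P(A)$ and $P(B)$. So Lemma~\ref{minimal}(iii) gives a minimal lattice $P$ with
\[
P(A)\subseteq P\subseteq P(B),\qquad \vol(P)=\vol(M)-\delta .
\]
Put $C=C(P)$. Then $v\in P$. Also $w\in C^\vee$, because $C\subseteq C(P(B))\subseteq B$.

The modules $P/C$ and $C^\vee/P^\vee$ have length $2\delta$ and are perfectly paired into $L/W$. Consider the set
\[
\Omega=\{(x,y)\in P/C\times C^\vee/P^\vee\mid\langle\D x,y\rangle=0\},
\]
which contains $(v,w)$. Let $\res:L/W\to k$ denote the coefficient of $p^{-1}$ in the Teichm\"uller expansion. An element $\zeta\in L/W$ is zero if and only if $\res(p^i\zeta)=0$ for all $i\ge0$. Since $p=FV$, the set $\Omega$ is defined by the equations
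\[
\res\langle F^rV^sx,y\rangle=0\qquad(r,s\ge0).
\]
By Proposition~\ref{length}(i), at most $\delta$ of these are nontrivial. The ambient affine space has dimension $4\delta$, so every irreducible component of $\Omega$ has dimension at least $3\delta$.

Now put
\[
\widetilde\Omega=\{(M',x,y)\mid M'\in X_P,\ x\in M'/C,\ y\in M'^\vee/P^\vee\}.
\]
The projection $f:\widetilde\Omega\to\Omega$ is proper. We claim that it is surjective. Let $(x,y)\in\Omega$. If $F^rV^s$ annihilates $P/C$, then $F^sV^r$ annihilates $C^\vee/P^\vee$. So both $\D x$ and $\D y$ have length at most $\delta$, by \eqref{count}. In $P/C$ we therefore have
\[
\D x\subseteq(\D y)^\perp,\qquad\ell(\D x)\le\delta\le\ell\big((\D y)^\perp\big).
\]
There is a $\D$-submodule $M'/C$ of length $\delta$ between these two, which proves the claim.

If $(M',v,w)\in\widetilde\Omega$, then $A\subseteq M'\subseteq B$ and $\vol(M')=\vol(M)$, so $M'=M$. Since $f$ is surjective, $f^{-1}(v,w)$ is exactly the point $(M,v,w)$. Take an irreducible component of $\Omega$ through $(v,w)$. As $f$ is closed and surjective, some irreducible closed set $T\subseteq\widetilde\Omega$ maps onto it. Then $\dim T\ge3\delta$ and $(M,v,w)\in T$. The fibres of $\widetilde\Omega\to X_P$ have dimension $2\delta$. So the closure of the image of $T$ in $X_P$ contains $M$ and has dimension at least $\delta$.
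\end{proof}

\subsection{Density of the cyclic lattices}\label{density}
Every lattice $M$ is contained in a cyclic one, as we see by multiplying any cyclic lattice by a power of $p$. Let $\beta(M)$ be the least colength of $M$ in a cyclic lattice. By \eqref{adual},
\[
\beta(M)=\min_{w\in M^\vee}\ell(M^\vee/\D w).
\]
Each $w\in M^\vee$ extends to a local section by (F2), so $\beta$ is upper semicontinuous by \eqref{semicont}.

\begin{proposition}\label{upper}
Every irreducible closed set $Z\subseteq\Mr$ satisfies $e(Z)\le\delta$. If $e(Z)=\delta$, then the curvilinear lattices in $Z$ are dense in $Z$.
\end{proposition}

\begin{proof}
We use induction on the minimum $\beta(Z)$ of $\beta$ on $Z$. If $\beta(Z)=0$, then $Z\cap\cS$ is dense in $Z$, and both assertions follow from Theorem~\ref{main}(i).

Let $\beta(Z)>0$. Put $T=p_2^{-1}(Z^\circ)$ and $Y=\overline{p_1(T)}$. By semicontinuity there is an $M\in Z^\circ$ with $\beta(M)=\beta(Z)$. Choose a cyclic lattice which contains $M$ with this colength, and inside it an overlattice of $M$ of colength one. The latter lies in $Y$, so $\beta(Y)<\beta(Z)$. By Lemma~\ref{hecke} and the induction hypothesis,
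\[
e(Z)=\dim T\le e(Y)\le\delta .
\]

Suppose that $e(Z)=\delta$. Then $e(Y)=\delta$, so the curvilinear lattices are dense in $Y^\circ$. The set $T'=p_1^{-1}(Y^\circ)$ is a projective bundle over $Y^\circ$. By Lemma~\ref{curv}(i), the pairs whose second member is curvilinear are dense in a dense set of its fibres, and hence in $T'$. By Lemma~\ref{hecke}(ii), $T$ and $T'$ have the same closure. So $p_2$ maps these pairs onto a dense subset of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Proposition~\ref{upper}, an irreducible closed set $Z$ of dimension at least $\delta$ has $a(Z)=1$, and so lies in $\overline\cS$. Hence $\overline\cS$ contains all curvilinear lattices, by Proposition~\ref{lower}. The second assertion of Proposition~\ref{upper} now gives
\begin{equation}\label{key}
e(Z)\ge\delta\quad\Longrightarrow\quad Z\subseteq\overline\cS .
\end{equation}

Let $M\in\overline\cS$, and let $M'\subset M$ have colength one. By local finiteness, $M$ lies on some $\overline{\cS_P}$, which has dimension $\delta$. By Lemma~\ref{hecke}(iii), the pair $(M,M')$ lies on an irreducible closed set $T\subseteq\cH$ with $\dim T\ge\delta$. Then $Z=\overline{p_2(T)}$ contains $M'$, and $e(Z)\ge\delta$ by Lemma~\ref{hecke}(ii). So $M'\in\overline\cS$ by \eqref{key}.

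Thus $\overline\cS$ is stable under passage to sublattices. Every lattice is contained in a cyclic one, so $\overline\cS=\Mr$.
\end{proof}

\begin{remark}
Two earlier results follow. If $N$ is simple, there is one minimal lattice of each volume, so the connected components of $\Mr$ are irreducible; this is \cite[Thm.~5.11]{dJO}. For any $N$, a point outside $\cS$ lies on an irreducible curve which meets $\cS$. The completed normalisation of this curve gives a deformation over $k[[t]]$ with constant Newton polygon and generic $a$-number one; this is Oort's deformation theorem \cite[Prop.~2.8]{O1}.
\end{remark}

\subsection{The general case}\label{general}
Now let $\X$ be arbitrary, and write $N=N_{\rm m}\oplus N_{\rm bi}\oplus N_{\rm et}$. Every Dieudonn\'e lattice splits accordingly, and so does $J$. On a Dieudonn\'e lattice in $N_{\rm m}$ or $N_{\rm et}$ one of $F$ and $V$ is bijective, and the lattice is spanned by the fixed vectors of this operator. Hence the Dieudonn\'e lattices in $N_{\rm m}\oplus N_{\rm et}$ form a single orbit under $J_{\rm m}\times J_{\rm et}$. This orbit is $\Sigma$, and only finitely many of its members lie between two given ones.

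Taking products with the corresponding constant $p$-divisible groups defines a bijective $J$-equivariant morphism
\[
\Sigma\times\mathcal M(\X_{\rm bi})_{\rm red}\longrightarrow\Mr,
\]
where $\Sigma$ is discrete and the second factor is a point if $\X_{\rm bi}=0$. The preimage of a set as in (F1) is a finite union of such sets. So the morphism is proper, and thus a universal homeomorphism. Finally, the summands with $(m_j,n_j)=(0,1)$ or $(1,0)$ contribute nothing to \eqref{delta}. Theorems A and B therefore follow from the bi-infinitesimal case. \qed

\begin{remark}
In \cite{V}, Theorem A is stated for a decent $\X$ over a perfect field. The connected components are then the Galois orbits of the geometric ones. The Galois group preserves the volume. It acts trivially on $\Sigma$ when $N_{\rm m}$ and $N_{\rm et}$ have bases in which $F$ is $\sigma$ or $p\sigma$, which is the form used in \cite[\S3]{V}.
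\end{remark}

\end{document}
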